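\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\def\R{{\mathbb R}}
\newcommand{\CVD}{\hfill $\rule{2.5mm}{2.5mm}$}
\newcommand{\PF}{\noindent{\bf Proof. }}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cA}{{\mathcal A}}

\title[Phase transitions of double revolution]{Fractional phase transitions\\
and boundary reactions of double revolution:\\
a geometric inequality\\ and symmetry up to dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider bounded stable solutions of
$$(-\Delta)^s v=f(v)\qquad\mbox{in $\R^n$,}$$
and of weighted boundary reactions in $\R^n\times(0,+\infty)$.
We prove an inequality that bounds the energy of any such solution by its angular
derivatives inside the two factors of a splitting $\R^n=\R^k\times\R^l$.

It follows that, for every $s\in(0,1)$ and every balanced potential, stable solutions
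depending only on the two radii are constant when $k,l\ge2$ and $n\le6$. The constants
of the inequality vanish exactly in dimension six, the last one without stable
nonlocal Lawson cones for small $s$. Related results are given for arbitrary $f$ and in
dimension seven. The classification without symmetry assumptions is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The fractional De Giorgi problem asks in which dimensions the bounded stable solutions of
\begin{equation}\label{frac}
(-\Delta)^s v=f(v)\qquad\mbox{in $\R^n$},\qquad s\in(0,1),
\end{equation}
depend on one Euclidean variable only. By the extension theorem of \cite{CS},
equation \eqref{frac} is the case $\mu=x^{1-2s}$, $g=0$ of the boundary reaction
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-{\rm div}\,(\mu(x)\nabla u)+g(x,u)=0&\mbox{in $\R^{n+1}_+:=\R^n\times(0,+\infty)$,}\\
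-\mu(x)\,u_x=f(u)&\mbox{on $\R^n\times\{0\}$.}
\end{array}\right.
\end{equation}
Sire and Valdinoci \cite{SV} treated \eqref{eq} for $n=2$, with general $\mu$ and $f$,
by means of a Poincar\'e-type inequality on level sets; see also \cite{CSM,CSi}.
Figalli and Serra \cite{FS} settled the case $n=3$, $s=1/2$.

More is known for the Allen--Cahn nonlinearity $f(v)=v-v^3$. When $s\ge1/2$, stable
solutions are classified for $n\le7$ in \cite{GJL}. When $s<1/2$, the problem is reduced
in \cite{CCS} to the flatness of stable cones for the perimeter of order $2s$. Such cones
are flat for $n=3$ by \cite{Th}, and for $3\le n\le7$ if $s$ is close to $1/2$ by
\cite{DSTV}. For small $s$, on the other hand, the nonlocal Lawson cones are unstable for
$n\le 6$ and stable for $n=7$, see \cite{DPW}, and one of them is a minimizer, see
\cite{Pal}. Their stability for all orders is determined in \cite{GQWZ}. Thus six is
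expected to be the largest dimension in which rigidity holds for all $s$.

We do not prove this conjecture in full. We prove it for solutions of
\emph{double revolution}, namely those of the form $v(|y'|,|y''|)$ with
$(y',y'')\in\R^k\times\R^l$. This is the class of the Simons and Lawson cones and of the
saddle-shaped solutions, and the counterexample of \cite{PKW} to the classical conjecture
is built on it. We assume nothing on the number or shape of the interfaces. The proof
uses no blow-down and no scale invariance, so it applies to general weights $\mu$.
\bigskip

We write points as $(y,x)\in\R^n\times[0,+\infty)$ and set
$$C_R:=\{|y|<R,\ 0\le x<R\}.$$
Our structural assumptions, denoted by $(S)$, are the following.
\begin{itemize}
\item The weight $\mu$ is positive, and $\mu,1/\mu\in L^1((0,r))$ for all $r>0$.
\item The function $f$ is $C^1$. The function $g(x,t)$ is measurable in $x$ and $C^1$ in
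$t$, and $g$, $g_t$ are bounded on bounded sets.
\item The function $u\in W^{1,1}_{\rm loc}(\R^{n+1}_+)$ is bounded, and for all $R>0$
$$\mu|\nabla u|^2\in L^1(C_R),\qquad \nabla_yu\in L^\infty(C_R).$$
\end{itemize}
A bounded $\xi\in W^{1,1}_{\rm loc}(\R^{n+1}_+)$ is \emph{admissible} if it vanishes
outside some $C_R$ and $\mu|\nabla\xi|^2$ is integrable. Since $1/\mu$ is locally
integrable, $u$ and $\xi$ have traces on $\{x=0\}$. We call $u$ a solution if
\begin{equation}\label{weak}
\int\mu\,\nabla u\cdot\nabla\xi+\int g(x,u)\,\xi=\int_{\{x=0\}}f(u)\,\xi
\end{equation}
for all admissible $\xi$. We call it \emph{stable} if also $\cQ(\xi,\xi)\ge0$, where
$$\cQ(\xi,\varphi):=\int\mu\,\nabla\xi\cdot\nabla\varphi+\int g_t(x,u)\,\xi\varphi
-\int_{\{x=0\}}f'(u)\,\xi\varphi .$$

Let $G(x,\cdot)$ and $F$ be the primitives of $g(x,\cdot)$ and $-f$ whose infimum on the
range of $u$ is zero. The energy is the nonnegative measure
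$$de:=\tfrac12\mu|\nabla_yu|^2\,dy\,dx+de^\perp,$$
where
$$de^\perp:=\big(\tfrac12\mu u_x^2+G(x,u)\big)\,dy\,dx+F(u)\,dy\big|_{\{x=0\}}.$$
We put
$$E(R):=\int_{C_R}de,\qquad I_a(R):=\int_{C_R}|y|^{-a}\,de ,$$
and we fix Lipschitz cutoffs $0\le\tau_R\le1$, equal to $1$ on $C_R$ and to $0$ outside
$C_{2R}$, with $|\nabla\tau_R|\le2/R$.

Given a splitting $y=(y',y'')\in\R^k\times\R^l$, let $\nabla'$ and $\nabla''$ be the two
partial gradients, let $\hat y:=y/|y|$, and define
$$\cA':=\frac{|y'|^2|\nabla'u|^2-(y'\cdot\nabla'u)^2}{|y|^2},\qquad
\cA'':=\frac{|y''|^2|\nabla''u|^2-(y''\cdot\nabla''u)^2}{|y|^2}.$$
These quantities measure how the level sets of $u$ move under the rotations of each
factor. They vanish for solutions of double revolution.

Our geometric inequality requires no symmetry.

\begin{thm}\label{INEQ}
Let $u$ be a stable solution of \eqref{eq} under assumptions $(S)$. Let $0<a<n$ and
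$\kappa>0$, and set $M:={\rm diag}\,({\rm Id}_k,-\kappa\,{\rm Id}_l)$,
$A:=a(a-4)/4$ and
$$D_1:=k-2+\kappa\,\frac{a-2+k-l}{2},\qquad
D_2:=\kappa^2(l-2)+\kappa\,\frac{a-2+l-k}{2}.$$
Then, for every $R>0$,
\begin{equation}\label{main}
\begin{split}
&\int\frac{\mu\,\tau_R^2}{|y|^a}\Big(D_1|\nabla'u|^2+D_2|\nabla''u|^2
-A\,(\hat y\cdot M\nabla_yu)^2\Big)
+\kappa(n-a)\int\frac{\tau_R^2}{|y|^a}\,de^\perp\\
&\qquad\le\ a(1+\kappa)\int\frac{\mu\,\tau_R^2}{|y|^a}\big(\cA'+\kappa\cA''\big)
+\frac CR\,I_{a-1}(2R),
\end{split}
\end{equation}
where $C$ depends only on $n$ and $\kappa$.
\end{thm}

For a suitable $\kappa$, the left-hand side is coercive when $n-2<a<\min\{n,a_n\}$, where
$$a_n:=3+\sqrt{2n-3}.$$
This number does not depend on the splitting, and $a_6=6$. From this we obtain the main
result.

\begin{thm}\label{SYM}
Let $u$ be a stable solution of \eqref{eq} under assumptions $(S)$, and let $k,l\ge2$.

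{\rm(i)} Suppose that $n\le6$, that $u=u(|y'|,|y''|,x)$, and that
\begin{equation}\label{zero}
\liminf_{R\to+\infty}R^{-n}E(R)=0.
\end{equation}
Then $u$ does not depend on $y$.

{\rm(ii)} In any dimension, for each $0<a<\min\{n,a_n\}$ there is
$\varepsilon=\varepsilon(n,a)>0$ with the following property. If
\begin{equation}\label{almost}
\cA'+\cA''\le\varepsilon\,|\nabla_yu|^2\qquad\mbox{a.e.}
\end{equation}
and $\liminf_{R\to+\infty}R^{-a}E(R)=0$, then $u$ is constant.
\end{thm}

Part (ii) only asks for approximate symmetry. When one factor is large, or when $n\le4$,
a simpler argument applies and the potential energy plays no role.

\begin{thm}\label{ROT}
Let $u$ be a stable solution of \eqref{eq} under assumptions $(S)$. Assume one of the
following.

{\rm(a)} The function $u$ is radial in $y'\in\R^k$, with $k\ge2$. In this case set
$m:=k-1$.

{\rm(b)} We have $Ky\cdot\nabla_yu=0$ for a skew-symmetric matrix $K\ne0$. In this case
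set $m:=1$, and let $y'\in\R^2$ be the coordinates of an invariant plane on which $K$
has maximal norm.

If
$$\liminf_{R\to+\infty}R^{-2-2\sqrt m}\int_{C_R}\mu|\nabla_yu|^2=0,$$
then $u$ does not depend on $y'$.
\end{thm}

For equation \eqref{frac} the growth conditions can be verified. A bounded solution $v$
is called stable if $\int f'(v)\varphi^2\le\int|(-\Delta)^{s/2}\varphi|^2$ for all
$\varphi\in C_0^\infty(\R^n)$. Let $J$ be the closure of the range of $v$, and let $W$ be
a primitive of $-f$. We say that the potential is \emph{balanced} if
\begin{equation}\label{bal}
c\in J,\quad f(c)=0,\quad f'(c)\le0\qquad\Longrightarrow\qquad W(c)=\min_JW.
\end{equation}
This holds for the Allen--Cahn and Peierls--Nabarro potentials. It allows any number of
wells, of any degeneracy.

\begin{thm}\label{FRAC}
Let $s\in(0,1)$ and $f\in C^1(\R)$, and let $v$ be a bounded stable solution of
\eqref{frac}.

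{\rm(i)} If $n\le6$, $v=v(|y'|,|y''|)$ with $k,l\ge2$, and \eqref{bal} holds, then $v$
is constant.

{\rm(ii)} If $3\le n\le6$ and $v=v(|y'|,y_n)$, then $v$ depends only on $y_n$.

{\rm(iii)} If $n\le4$ and $v$ is invariant under a nontrivial one-parameter group of
rotations, then $v$ is one-dimensional.
\end{thm}

Parts (ii) and (iii) hold for every $f$. We do not know whether \eqref{bal} can be
removed from part (i).

In particular, the saddle-shaped solutions of the fractional Allen--Cahn equation are
unstable in $\R^4$ and $\R^6$ for every $s\in(0,1)$. Compare \cite{CT} for the Laplacian
and \cite{Ci} for $s=1/2$.

Theorem \ref{SYM} also applies to minimizers. For $f\in C^{1,\gamma}$ with
$\gamma>\max\{0,1-2s\}$, bounded global minimizers of the extended energy satisfy
$E(R)\le CR^{n-\min\{2s,1\}}\log R$ for $R\ge2$, by \cite{CC}. Hence those of double
revolution, with $k,l\ge2$, are constant without assumption \eqref{bal} when $n\le6$.
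The same holds when $n=7$ and
$$s>\frac{4-\sqrt{11}}2=0.341\ldots$$
In view of the cones of \cite{DPW,Pal}, a lower bound on $s$ is to be expected in
dimension seven. We do not claim that this one is optimal.
\bigskip

The proof of Theorem \ref{INEQ} tests stability with $My\cdot\nabla_yu$ and adds a
horizontal Pohozaev identity, with the coefficient that cancels the radial derivative.
For $M={\rm Id}$ this test function goes back to \cite{CabCap}, and its combination with
a Pohozaev identity to \cite{CFRS}. The point here is the use of an indefinite matrix.
Theorem \ref{ROT} adapts the inequality of \cite{SZ,SV} and the test functions used by
Cabr\'e and Ros-Oton \cite{CRO} in domains of double revolution. Those test functions
reach the exponent $2+2\sqrt{k-1}$, which is smaller than $n$ for $(k,l)=(3,2)$, $(4,2)$
and $(3,3)$. The first step of Lemma \ref{dens} follows the method of \cite{CSV,FS}.

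\section{Regularity theory and two identities}

We write $u_j:=u_{y_j}$. The first lemma is essentially contained in \cite{SV}.

\begin{lemma}\label{reg}
Let $u$ be a solution of \eqref{eq} under assumptions $(S)$. Then
$\mu|\nabla u_j|^2\in L^1(C_R)$ for all $R$, and $\cQ(u_j,\xi)=0$ for all admissible
$\xi$.
\end{lemma}

\PF The difference quotient $w_h:=(u(y+he_j,x)-u(y,x))/h$ satisfies
$$\int\mu\,\nabla w_h\cdot\nabla\xi+\int b_hw_h\xi=\int_{\{x=0\}}c_hw_h\xi .$$
Here $w_h$, $b_h$ and $c_h$ are locally bounded, uniformly in $h$. Moreover
$b_h\to g_t(x,u)$ and $c_h\to f'(u)$ a.e., since $u$ is locally Lipschitz in $y$.
The choice $\xi=w_h\tau_R^2$ bounds $\int_{C_R}\mu|\nabla w_h|^2$ uniformly in $h$.
We conclude by weak convergence. The traces converge as well, because
$w_h(y,0)=w_h(y,x)-\int_0^x\partial_xw_h$ and $1/\mu$ is locally integrable.~\CVD
\medskip

\begin{lemma}\label{ids}
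Let $u$ be a solution of \eqref{eq} under assumptions $(S)$, and let $\eta$ be Lipschitz
with bounded support. Let $M$ be a symmetric matrix and $w:=My\cdot\nabla_yu$. Then
\begin{equation}\label{second}
\begin{split}
\cQ(w\eta,w\eta)=\int\mu\Big(&w^2|\nabla\eta|^2+2w\,M\nabla_yu\cdot\nabla_y\eta^2
+2\eta^2|M\nabla_yu|^2\\
&-(M\nabla_yu\cdot\nabla_yu)\,\big(\eta^2\,{\rm tr}\,M+My\cdot\nabla_y\eta^2\big)\Big)
\end{split}
\end{equation}
and
\begin{equation}\label{poho}
\int\mu\Big(\eta^2|\nabla_yu|^2+(y\cdot\nabla_yu)\,\nabla u\cdot\nabla\eta^2\Big)
=\int{\rm div}_y(y\,\eta^2)\,de .
\end{equation}
\end{lemma}

\PF Let $\varphi$ be admissible. By Lemma \ref{reg},
$\sum_j\cQ(u_j,(My)_j\varphi)=0$. When we subtract this from $\cQ(w,\varphi)$, the terms
containing $f'$ and $g_t$ cancel. Integrating by parts in $y$, we obtain
$$\cQ(w,\varphi)=\int\mu\Big(M\nabla_yu\cdot\nabla_y\varphi
-\varphi\sum_{i,j}M_{ij}u_{ij}\Big)=2\int\mu\,M\nabla_yu\cdot\nabla_y\varphi .$$
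We take $\varphi=w\eta^2$ and note that
$$\cQ(w\eta,w\eta)=\cQ(w,w\eta^2)+\int\mu\,w^2|\nabla\eta|^2$$
and
$$2M\nabla_yu\cdot\nabla_yw=2|M\nabla_yu|^2+My\cdot\nabla_y(M\nabla_yu\cdot\nabla_yu).$$
One more integration by parts in $y$ gives \eqref{second}.

For \eqref{poho}, we take $\xi=(y\cdot\nabla_yu)\eta^2$ in \eqref{weak} and use
$$\nabla u\cdot\nabla(y\cdot\nabla_yu)=|\nabla_yu|^2+\tfrac12\,y\cdot\nabla_y|\nabla u|^2.$$
We also have $g(x,u)\nabla_yu=\nabla_y[G(x,u)]$ and $-f(u)\nabla_yu=\nabla_y[F(u)]$.
An integration by parts in $y$ ends the proof.~\CVD

\section{Proof of Theorem \ref{INEQ}}

Let $\delta>0$, $\rho:=\max\{|y|,\delta\}$ and $\eta:=\rho^{-a/2}\tau_R$. By stability,
the right-hand side of \eqref{second} is nonnegative. We add to it $\kappa$ times the
difference between the left and right sides of \eqref{poho}, which is zero. The terms
of the resulting inequality are of three kinds.

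The first kind consists of the terms in which a derivative falls on $\tau_R$. Since
$|w|\le C|y||\nabla_yu|$, $\rho^{-a}\le|y|^{-a}$, and $|y|\le2R$ on the support of
$\tau_R$, they are bounded by $CR^{-1}I_{a-1}(2R)$.

The second kind consists of the other terms in $\{|y|<\delta\}$. The one containing
$de^\perp$ equals $-\kappa n\delta^{-a}\int_{\{|y|<\delta\}}\tau_R^2\,de^\perp$, which is
nonpositive. The rest are quadratic in $\nabla_yu$. They are $O(\delta^{n-a})$, since
$\nabla_yu$ is locally bounded and $\mu$ is locally integrable.

The third kind consists of the other terms in $\{|y|>\delta\}$. Put $p:=\nabla_yu$.
These terms have the common factor $\tau_R^2|y|^{-a}$. Apart from it, \eqref{second}
contributes $\mu$ times
\begin{equation}\label{c1}
A(\hat y\cdot Mp)^2+2|Mp|^2-({\rm tr}\,M)\,Mp\cdot p
+a\Big[(\hat y\cdot M\hat y)(p\cdot Mp)-(\hat y\cdot Mp)^2\Big],
\end{equation}
while \eqref{poho} contributes
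\begin{equation}\label{c2}
\kappa\mu\Big(|p|^2-a(\hat y\cdot p)^2-\frac{n-a}2|p|^2\Big)-\kappa(n-a)\,de^\perp.
\end{equation}
Let $m_i$ be the diagonal entries of $M$. By the Lagrange identity, the square bracket in
\eqref{c1} equals
\begin{align*}
\sum_{i<j}m_im_j(\hat y_ip_j-\hat y_jp_i)^2
&=\cA'+\kappa^2\cA''-\kappa\Big(|p|^2-(\hat y\cdot p)^2-\cA'-\cA''\Big)\\
&=(1+\kappa)(\cA'+\kappa\cA'')-\kappa|p|^2+\kappa(\hat y\cdot p)^2.
\end{align*}
Therefore $(\hat y\cdot p)^2$ cancels between \eqref{c1} and \eqref{c2}. Since
${\rm tr}\,M=k-\kappa l$, we also have
$$2|Mp|^2-({\rm tr}\,M)\,Mp\cdot p-\kappa\,\frac{a+n-2}{2}\,|p|^2
=-D_1|\nabla'u|^2-D_2|\nabla''u|^2.$$
The total contribution of the third kind, apart from the common factor, is thus
\begin{align*}
&\mu\Big(A(\hat y\cdot Mp)^2-D_1|\nabla'u|^2-D_2|\nabla''u|^2
+a(1+\kappa)(\cA'+\kappa\cA'')\Big)\\
&\qquad-\kappa(n-a)\,de^\perp .
\end{align*}
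We let $\delta\to0$, using monotone convergence for $de^\perp$ and dominated convergence
for the other terms. This gives \eqref{main}.~\CVD

\section{Proof of Theorem \ref{SYM}}

We may assume that $k\ge l\ge2$. We first choose $\kappa$. Let $A_+:=\max\{A,0\}$.

\begin{lemma}\label{alg}
If $n-2<a<a_n$, there is $\kappa>0$ such that $D_1>A_+$ and $D_2>\kappa^2A_+$.
\end{lemma}

\PF Let $P_\pm:=(a-2\pm(k-l))/2$. Since $a>n-2$, we have $P_+\ge P_->l-2\ge0$. The two
conditions read
$$\kappa P_+>A_+-k+2,\qquad P_->\kappa\,(A_+-l+2).$$
If $A_+\le k-2$, any small $\kappa$ will do.

Otherwise $A>k-2\ge l-2$, and a suitable $\kappa$ exists provided that
$(A-k+2)(A-l+2)<P_+P_-$. Setting $B:=A+1=(a-2)^2/4$, we compute
\begin{align*}
(A-k+2)(A-l+2)-P_+P_-&=B^2-(n-1)B+\frac{(n-2)^2}4\\
&=(B-B_-)(B-B_+),
\end{align*}
where $B_\pm:=(\sqrt{2n-3}\pm1)^2/4$. Now $B<B_+$ because $a<a_n$, and
$$B>k-1\ge\frac{n-2}2=\sqrt{B_-B_+}>B_- .$$
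Hence the product is negative.~\CVD\medskip

The next estimate is of Morrey type. It also takes care of the cutoff in the variable
$x$.

\begin{lemma}\label{morrey}
Let $0<a<\min\{n,a_n\}$. There are $\varepsilon,C>0$, depending only on $n$ and $a$, such
that every stable solution satisfying $(S)$ and \eqref{almost} obeys
\begin{equation}\label{mor}
I_a(R)\le CR^{-a}E(2^nR)\qquad\mbox{for all $R>0$.}
\end{equation}
\end{lemma}

\PF Since $I_a(R)\le R^{a'-a}I_{a'}(R)$ for $a'>a$, we may increase $a$ slightly and
suppose that it is not an integer. We claim that
\begin{equation}\label{step}
I_b(R)\le\frac CR\,I_{b-1}(2R)
\end{equation}
for each positive $b$ in the list $a,a-1,a-2,\dots$

If $b<n-2$, we use \eqref{poho} with $\eta^2=\rho^{-b}\tau_R^2$ and
$\rho=\max\{|y|,\delta\}$. We have
$${\rm div}_y(y\rho^{-b})\ge(n-b)\rho^{-b},\qquad
(y\cdot\nabla_yu)\,\nabla u\cdot\nabla\rho^{-b}\le0,$$
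and $\mu|\nabla_yu|^2\,dy\,dx\le2\,de$. Therefore
$$(n-b-2)\int\rho^{-b}\tau_R^2\,de\le\frac CR\,I_{b-1}(2R),$$
and \eqref{step} follows as $\delta\to0$.

If $b>n-2$, we apply Theorem \ref{INEQ} with exponent $b$ and with $\kappa$ given by
Lemma \ref{alg}. Since
$$(\hat y\cdot M\nabla_yu)^2\le|M\nabla_yu|^2=|\nabla'u|^2+\kappa^2|\nabla''u|^2,$$
the left-hand side of \eqref{main} is at least $c\int\tau_R^2|y|^{-b}\,de$ for some
$c>0$. The first term on the right is finite by $(S)$. By \eqref{almost}, it can be
absorbed if $\varepsilon$ is small. This proves \eqref{step}.

After at most $n$ applications of \eqref{step} we reach an exponent $b<0$. For such an
exponent $I_b(R)\le R^{-b}E(R)$, and \eqref{mor} follows.~\CVD\medskip

Part (ii) of Theorem \ref{SYM} is now immediate. Letting $R\to+\infty$ along a suitable
sequence in \eqref{mor} gives $de=0$, so $u$ is constant.
\medskip

We turn to part (i), which is the endpoint $a=n$. Here $\cA'=\cA''=0$. Since
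$n-1<\min\{n,a_n\}$ for $n\le6$, Lemma \ref{morrey} applies with exponent $n-1$. For
$n-1<a<n$ it gives
\begin{equation}\label{err}
\frac1R\,I_{a-1}(2R)\le\frac{(2R)^{n-a}}R\,I_{n-1}(2R)\le CR^{-a}E(2^{n+1}R),
\end{equation}
with $C$ independent of $a$. Let $T$ be the expression in parentheses on the left of
\eqref{main}.

If $(k,l)=(2,2)$, we take $\kappa=1$. Then $A<0$ and $D_1=D_2=(a-2)/2$, so that
$T\ge\frac12|\nabla_yu|^2$.

In the other cases $a>4$ and $A>0$. We write
$$T=\alpha_1|\nabla'u|^2+\alpha_2|\nabla''u|^2
+A\Big(|M\nabla_yu|^2-(\hat y\cdot M\nabla_yu)^2\Big),$$
with $\alpha_1:=D_1-A$ and $\alpha_2:=D_2-\kappa^2A$, and we choose $\kappa$ as follows:
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
(k,l)&\kappa&\alpha_1&\alpha_2\\ \hline
(3,2)&1/2&(3+5a-a^2)/4&(a-2)(6-a)/16\\
(4,2)&1/3&(6-a)(3a+4)/12&(a-4)(6-a)/36\\
(3,3)&1&a(6-a)/4&a(6-a)/4
\end{array}$$
In every case $T\ge0$ for $n-1<a\le n$. We insert \eqref{err} in \eqref{main} and let
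$a\nearrow n$. By Fatou's Lemma,
$$\int_{C_R}\mu\,|y|^{-n}\,T\big|_{a=n}\le CR^{-n}E(2^{n+1}R).$$
By \eqref{zero}, we conclude that $T|_{a=n}=0$ a.e. For $n=4$ and $n=5$ this form is
positive definite, so $\nabla_yu=0$.

For $n=6$ we only learn that $M\nabla_yu$ is parallel to $y$. Equivalently, $\nabla_yu$
is parallel to $\nabla q$, where
$$q(y):=\kappa|y'|^2-|y''|^2.$$
The map $(|y'|,|y''|)\mapsto(q,t)$, with $t:=|y'||y''|$, is a diffeomorphism from the
open quadrant onto $\R\times(0,+\infty)$. In these coordinates $\partial_tu=0$. Hence
$u=\phi(q,x)$ for some function $\phi$.

Fix $\Lambda>0$ and let $R$ be large. On the set $\{|q|<\Lambda,\ R/2<|y|<R\}$, both
radii and $|\nabla q|$ are comparable to $R$. After integrating out the angles, $dy$ is
comparable there to $R^2\,dq\,dt$. For each $q$, the variable $t$ ranges over an interval
of length comparable to $R^2$. Consequently
$$E(R)\ge c\,R^6\int_0^\Lambda\int_{-\Lambda}^\Lambda\mu(x)\,\phi_q^2\,dq\,dx .$$
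By \eqref{zero}, and since $\Lambda$ is arbitrary, $\phi_q=0$. This completes the proof
of Theorem \ref{SYM}.~\CVD

\section{Proof of Theorem \ref{ROT}}

Let $\eta$ be Lipschitz with bounded support. We sum the identities
$\cQ(u_j,u_j\eta^2)=0$ over the variables in $y'$, and subtract the result from the
inequality $\cQ(|\nabla'u|\eta,|\nabla'u|\eta)\ge0$. This gives
\begin{equation}\label{sz}
\int\mu\,\eta^2\Big(|\nabla\nabla'u|^2-\big|\nabla|\nabla'u|\big|^2\Big)
\le\int\mu\,|\nabla'u|^2|\nabla\eta|^2.
\end{equation}
The expression in parentheses vanishes a.e.\ on $\{\nabla'u=0\}$. Elsewhere it equals
$\sum_i|\Pi\,\partial_{e_i}\nabla'u|^2$, where $(e_i)$ is any orthonormal basis of
$\R^{n+1}$ and $\Pi$ is the projection orthogonal to $\nabla'u$.

In case (a), let $e\in\R^k$ be a unit vector orthogonal to $y'$. Then
$\partial_e\nabla'u=\pm|\nabla'u|\,e/|y'|$, and there are $k-1$ such orthonormal
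directions.

In case (b), differentiating $Ky\cdot\nabla_yu=0$ gives
$(Ky\cdot\nabla_y)\nabla'u=K\nabla'u$. This vector is orthogonal to $\nabla'u$ and has
length $\|K\|\,|\nabla'u|$, whereas $|Ky|\le\|K\|\,|y|$.

In both cases, the expression in parentheses in \eqref{sz} is at least
$m|\nabla'u|^2/|y|^2$. We now take $R\ge1$ and
$$\sigma:=\max\big\{1,\sqrt{|y|^2+x^2}\,\big\},\qquad\eta:=\sigma^{-\sqrt m}\,\tau_R.$$
Then
$$|\nabla\eta|^2\le\frac{m\,\eta^2}{\sigma^2}+CR^{-2-2\sqrt m}\chi_{C_{2R}},$$
and \eqref{sz} yields
$$m\int_{C_R}\mu\,|\nabla'u|^2\,\sigma^{-2\sqrt m}
\Big(\frac1{|y|^2}-\frac1{\sigma^2}\Big)
\le CR^{-2-2\sqrt m}\int_{C_{2R}}\mu|\nabla_yu|^2.$$
The right-hand side tends to zero along a sequence, and $\sigma>|y|$ for $x>0$.
Therefore $\nabla'u=0$.~\CVD

\section{Proof of Theorem \ref{FRAC}}

Since $v$ is bounded and $f$ is locally Lipschitz, iterating the estimates of
\cite[Propositions 2.8 and 2.9]{Sil} shows that $\nabla v$ is bounded. Let $u$ be the
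Poisson extension of $v$ from \cite{CS}. It solves \eqref{eq} with $\mu=x^{1-2s}$, $g=0$
and nonlinearity $d_sf$, for a constant $d_s>0$. It satisfies $(S)$, since
$|\nabla_yu|\le\|\nabla v\|_{L^\infty}$, and it has the symmetries of $v$. It is also
stable, because of the trace inequality
$$\int x^{1-2s}|\nabla\xi|^2\ge d_s\int_{\R^n}\big|(-\Delta)^{s/2}\xi(\cdot,0)\big|^2.$$

It remains to estimate the energy. No symmetry is needed for this.

\begin{lemma}\label{dens}
As $R\to+\infty$,
\begin{equation}\label{grad}
\int_{C_R}x^{1-2s}|\nabla u|^2=o(R^n).
\end{equation}
If \eqref{bal} holds, then $E(R)=o(R^n)$.
\end{lemma}

\PF \emph{Step 1.} We show that
\begin{equation}\label{bv}
\int_{B_R}|\nabla v|=o(R^n).
\end{equation}
Let $w:=v_{y_j}$. By Lemma \ref{reg}, $w\in H^s_{\rm loc}\cap L^\infty$, and
$(-\Delta)^sw=f'(v)w$. Let $\eta$ be a cutoff equal to $1$ on $B_{2R}$ and supported in
$B_{4R}$, with $|\nabla\eta|\le1/R$. We test the equation for $w$ with $w_+\eta^2$, and
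the stability inequality with $w_+\eta$. Subtracting, we get
\begin{align*}
\iint\frac{\eta(y)^2\,w_+(y)\,w_-(z)}{|y-z|^{n+2s}}
&\le\frac12\iint\frac{w_+(y)\,w_+(z)\,(\eta(y)-\eta(z))^2}{|y-z|^{n+2s}}\\
&\le CR^{n-2s}.
\end{align*}
For large $R$, cover $B_R$ by at most $C(R/r)^n$ disjoint cubes $Q\subset B_{2R}$ of side
$r:=\sqrt R$. The last estimate gives
$$\sum_Q\int_Qw_+\int_Qw_-\le Cr^{n+2s}R^{n-2s}.$$
Since $v$ is bounded, $|\int_Qw|\le Cr^{n-1}$. Hence
$$\int_Q|w|\le Cr^{n-1}+2\Big(\int_Qw_+\int_Qw_-\Big)^{1/2}.$$
Summing over $Q$ and using the Cauchy--Schwarz inequality, we obtain
$$\int_{B_R}|w|\le CR^n\Big(\frac1r+\frac{r^s}{R^s}\Big),$$
which proves \eqref{bv}.
\smallskip

\emph{Step 2.} Let $Z:=\{c\in J:\ f(c)=0,\ f'(c)\le0\}$, and let $h$ be a continuous
function that vanishes on $Z$. We show that
\begin{equation}\label{hh}
\int_{B_R}|h(v)|=o(R^n).
\end{equation}
Suppose that the oscillation of $v$ on $B_i(y_i)$ tends to zero as $i\to+\infty$, and
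that $v(y_i)\to c$. Then $v(y_i+\cdot)\to c$ boundedly and locally uniformly, so the
constant $c$ is a stable solution. The equation gives $f(c)=0$. Dilating the test
function in the stability inequality gives $f'(c)\le0$. Thus $c\in Z$.

Consequently, for each $\theta>0$ there are $L,\delta>0$ such that $|h(v(y))|\le\theta$
whenever the oscillation of $v$ on $B_L(y)$ is at most $\delta$. At any other point $y$,
the Lipschitz bound on $v$ and the Poincar\'e inequality give
$$\int_{B_{L+1}(y)}|\nabla v|\ge c_0>0,$$
with $c_0$ independent of $y$. By \eqref{bv} and Fubini's Theorem, the set of these
points in $B_R$ has measure $o(R^n)$. Since $\theta$ is arbitrary, \eqref{hh} follows.
\smallskip

\emph{Step 3.} Taking $\xi=u\tau_R^2$ in \eqref{weak}, we find
$$\int_{C_R}x^{1-2s}|\nabla u|^2\le CR^{n-2s}+C\int_{B_{2R}}|f(v)|.$$
Then \eqref{hh} with $h=f$ gives \eqref{grad}. If \eqref{bal} holds, we may also take
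$h=W-\min_JW$, and we obtain $E(R)=o(R^n)$.~\CVD\medskip

We can now finish the proof of Theorem \ref{FRAC}. Part (i) follows from Lemma
\ref{dens} and part (i) of Theorem \ref{SYM}.

Part (ii) follows from \eqref{grad} and case (a) of Theorem \ref{ROT} with $k=n-1$,
because $2+2\sqrt{n-2}\ge n$ for $3\le n\le6$.

For part (iii), we use \eqref{grad} and case (b) of Theorem \ref{ROT}, in which
$2+2\sqrt m=4\ge n$. We find that $u$ depends on at most $n-2$ of the variables $y$. This
suffices if $n\le3$. If $n=4$, then $u$ reduces to a bounded solution in $\R^3_+$. The
reduced solution is stable, as one sees by multiplying test functions by wide cutoffs in
the two missing variables. By \cite[Theorem 2]{SV}, bounded stable solutions of
\eqref{eq} with $n=2$, $\mu=x^{1-2s}$ and $g=0$ have the form $u_o(\omega\cdot y,x)$.
Hence $v$ is one-dimensional.~\CVD

\end{document}
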